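\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\R}{\mathbb R}
\newcommand{\av}{\frac1V\int_X}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}

\title{The Chen--Tian functional $E_1$ and a tangent line inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pali's theorem that, in the class $2\pi c_1$ of a Fano
manifold, a lower bound for the K-energy yields one for the Chen--Tian
functional $E_1$. The proof consists in observing that a concave quadratic
function lies below its tangent.
\end{abstract}

\section{Introduction}

The existence of a canonical metric in a K\"ahler class is reflected in the
behaviour of certain functionals on that class. The basic one is Mabuchi's
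K-energy $\nu$ \cite{Mab}, which Bando and Mabuchi \cite{BM} used in their study
of K\"ahler--Einstein metrics on Fano manifolds. In their work on the
K\"ahler--Ricci flow, Chen and Tian \cite{CT} placed it at the start of a
sequence $E_0=\nu,E_1,\dots,E_n$. Chen \cite{Che} asked whether $E_1$ has a lower
bound when a K\"ahler--Einstein metric exists, and Song and Weinkove \cite{SW}
showed that it does. Pali \cite{Pal} then found that a lower bound for $\nu$
suffices.

\begin{theorem}[Pali]\label{th1}
Let $X$ be a Fano manifold and $\om\in2\pi c_1(X)$ a K\"ahler form. If the
K-energy $\nu_\om$ has a lower bound on the K\"ahler metrics of this class, then
so does $E_{1,\om}$.
\end{theorem}

To obtain Theorem~\ref{th1}, take infima in the following comparison. The
notation is explained in Section~2.

\begin{theorem}[Pali]\label{th2}
With $X$ and $\om$ as above, every K\"ahler metric $\om_\vp\in2\pi c_1(X)$
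satisfies
\[
E_{1,\om}(\vp)\ \ge\ 2\nu_\om(\vp)+C_\om,\qquad
C_\om:=-\av i\partial h_\om\wedge\bar\partial h_\om\wedge\om^{n-1},
\]
with equality exactly when $\om_\vp$ is K\"ahler--Einstein. In particular, the
inequality holds at all times along every K\"ahler--Ricci flow in the class.
\end{theorem}

Pali proved this by expanding both functionals along the flow. He found that the
two sides differ by the Dirichlet energy of the Ricci potential of $\om_\vp$.
Chen, Li and Wang \cite{CLW} stated this identity for all potentials, with the
constant above, and used it to prove the converse of Theorem~\ref{th1}. It was
extended to every $E_k$ by Li \cite[Theorem~1.1]{Li} and by Rubinstein
\cite[Proposition~2.6]{Rub}; the case $k=n$ goes back to \cite{BM}. The shortest
earlier proof known to us, and the closest to ours, is the case $k=1$ of Li's,
which needs no flow. It treats the logarithmic part and the path integral part
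of $E_1-2\nu$ by two separate calculations, one using integration by parts and
the other exhibiting a total time derivative. Each produces the Dirichlet energy
of $\vp$, and these two terms cancel.

The point of this note is that the two parts need not be computed separately. Up
to terms matched by $2\nu$ and a constant, the two parts of $E_1$ are the values
of \emph{one} concave quadratic function $Q$, at the potential of $\om_\vp$ and
at the potential of $\Ric(\om_\vp)$. Replacing $Q$ by its tangent at the first
point turns $E_1$ into $2\nu+C_\om$. This accounts for both the factor $2$ and
the direction of the inequality, and the only calculation left is the expansion
\eqref{taylor} of $Q$. A closing remark shows that the same observation also
replaces the combinatorial identities and inductions used in \cite{Li} to
compare $E_k$ with $\nu$.

\medskip\noindent
{\bf Credits.} All the statements in this note are known, and the contribution is
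the argument. The function $Q$ is a mixed Monge--Amp\`ere energy, and the
concavity of such energies is classical (see for instance \cite{BB}). The metric
and its Ricci form already occupy separate slots in the description of $E_k$ by
Deligne pairings in \cite[\S2.3]{SW}, which Song and Weinkove learned from
Sturm. The proof below uses none of these results.

\section{Energy functionals}

Let $n=\dim_{\mathbb C}X$ and $V=\int_X\om^n$. For any $f\in C^\infty(X,\R)$ we
write $\om_f:=\om+\ddb f$, whether or not this form is positive. By the
$\partial\bar\partial$-lemma, the K\"ahler metrics in $2\pi c_1(X)$ are the
forms $\om_\vp>0$, and there is a unique real function $h_\om$ with
\[
\Ric(\om)=\om+\ddb h_\om,\qquad \av e^{h_\om}\om^n=1.
\]
We fix a metric $\om_\vp$ from now on and put
\begin{equation}\label{psi}
\psi:=h_\om-\log\frac{\om_\vp^n}{\om^n},\qquad\text{so that}\qquad
\Ric(\om_\vp)=\om_\psi .
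\end{equation}
For $0\le k\le n$ we also need the following constants, which depend on $\om$
alone:
\[
C_k:=\sum_{j=0}^k\av h_\om\,\Ric(\om)^j\wedge\om^{n-j}.
\]

\medskip\noindent
{\bf The Monge--Amp\`ere energy.}
This is the mean
\[
A:=\frac{p_0+\dots+p_n}{n+1},\qquad\text{where}\qquad
p_j:=\av\vp\,\om^j\wedge\om_\vp^{n-j}.
\]
It will cancel, so none of its properties is needed.

\medskip\noindent
{\bf The K-energy of the class $2\pi c_1$.}
As in \cite{Pal}, we define it by the usual explicit formula
\begin{equation}\label{nu}
\nu_\om(\vp):=\av(\vp-\psi)\,\om_\vp^n-A+C_0 .
\end{equation}

\medskip\noindent
{\bf The Chen--Tian functional $E_1$ of the class $2\pi c_1$.}
It is given by
\begin{equation}\label{E1}
E_{1,\om}(\vp):=p_0+p_1
-\av\psi\,\bigl(\om+\Ric(\om_\vp)\bigr)\wedge\om_\vp^{n-1}-2A+C_1 .
\end{equation}
This is the definition in \cite{Pal}, where $p_0+p_1-2A$ is written as
$\frac{n-1}{n+1}(p_0+p_1)-\frac2{n+1}\sum_{j\ge2}p_j$.

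For completeness we compare these formulas with the original definition in
\cite{CT}. Along the path $t\vp$, that definition reads
\begin{equation}\label{Ek}
\begin{split}
E_{k,\om}(\vp)={}&(n-k)\int_0^1\!dt\ \av\vp\,
\bigl(\om_{t\vp}^{k+1}-\om^{k+1}\bigr)\wedge\om_{t\vp}^{n-k-1}\\
&-\sum_{j=0}^k\av\psi\,\om^j\wedge\Ric(\om_\vp)^{k-j}\wedge\om_\vp^{n-k}+C_k,
\end{split}
\end{equation}
the first term being zero if $k=n$. Apply the polynomial identity
\[
(m+1)\int_0^1\bigl((1-t)x+ty\bigr)^m\,dt=\sum_{j=0}^m x^jy^{m-j}
\]
to $x=\om$, $y=\om_\vp$, with $m=n$ and with $m=n-k-1$. The first term of
\eqref{Ek} becomes
\begin{equation}\label{path}
(n-k)A-\sum_{j>k}p_j=p_0+\dots+p_k-(k+1)A,
\end{equation}
which is also correct for $k=n$. So \eqref{Ek} is \eqref{nu} for $k=0$ and
\eqref{E1} for $k=1$.

\section{Proof of Theorem 2}

\begin{proof}
Keeping the positive closed form $\om_\vp^{n-1}$ fixed, consider the quadratic
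function
\[
Q(f):=\av f\,(\om+\om_f)\wedge\om_\vp^{n-1},\qquad f\in C^\infty(X,\R).
\]
By \eqref{psi}, the definition \eqref{E1} says that
\[
E_{1,\om}(\vp)=Q(\vp)-Q(\psi)-2A+C_1 .
\]
Put $v:=\psi-\vp$. In an integral against $\om_\vp^{n-1}$, Stokes' formula lets
us replace $\vp\,\ddb v$ by $v\,\ddb\vp=v\,(\om_\vp-\om)$, and $v\,\ddb v$ by
$-i\partial v\wedge\bar\partial v$. Hence
\begin{equation}\label{taylor}
\begin{split}
Q(\psi)-Q(\vp)
&=\av\Bigl(v\,(\om+\om_\vp)+\vp\,\ddb v+v\,\ddb v\Bigr)\wedge\om_\vp^{n-1}\\
&=\frac2V\int_X v\,\om_\vp^n
-\av i\partial v\wedge\bar\partial v\wedge\om_\vp^{n-1}
\ \le\ \frac2V\int_X v\,\om_\vp^n .
\end{split}
\end{equation}
This is the tangent line inequality for $Q$ at $\vp$. Together with \eqref{nu}
it gives
\[
E_{1,\om}(\vp)\ \ge\ \frac2V\int_X(\vp-\psi)\,\om_\vp^n-2A+C_1
\ =\ 2\nu_\om(\vp)+C_1-2C_0 ,
\]
and $C_1-2C_0=\av h_\om\,\ddb h_\om\wedge\om^{n-1}=C_\om$. Equality holds if and
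only if $v$ is constant, which by \eqref{psi} means that
$\Ric(\om_\vp)=\om_\vp$.
\end{proof}

\medskip\noindent
{\bf Remark (the higher functionals).}
Although Theorems~\ref{th1} and~\ref{th2} do not need it, the same argument
applies for $1\le k\le n$. Set
\[
\chi_s:=\om_{\vp+sv}=(1-s)\,\om_\vp+s\Ric(\om_\vp),\qquad
q(s):=\sum_{j=0}^k\av(\vp+sv)\,\om^j\wedge\chi_s^{k-j}\wedge\om_\vp^{n-k}.
\]
By \eqref{Ek} and \eqref{path}, $E_{k,\om}(\vp)=q(0)-q(1)-(k+1)A+C_k$. Stokes'
formula turns $q'$ into a telescoping sum:
\begin{align*}
q'(s)&=\sum_{j=0}^k\av v\,\Bigl((k-j+1)\,\om^j\wedge\chi_s^{k-j}
-(k-j)\,\om^{j+1}\wedge\chi_s^{k-j-1}\Bigr)\wedge\om_\vp^{n-k}\\
&=\frac{k+1}V\int_X v\,\chi_s^k\wedge\om_\vp^{n-k}.
\end{align*}
Taylor's formula $q(0)-q(1)=-q'(0)-\int_0^1(1-s)\,q''(s)\,ds$ now yields
\begin{align*}
E_{k,\om}(\vp)={}&(k+1)\,\nu_\om(\vp)+C_k-(k+1)C_0\\
&+k(k+1)\int_0^1(1-s)\,ds\
\av i\partial v\wedge\bar\partial v\wedge\chi_s^{k-1}\wedge\om_\vp^{n-k}.
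\end{align*}
This is the formula of Li and Rubinstein, because
\[
k(k+1)\int_0^1(1-s)\,\chi_s^{k-1}\,ds
=\sum_{l=0}^{k-1}(k-l)\,\Ric(\om_\vp)^l\wedge\om_\vp^{k-1-l}.
\]
For $k=1$ the form $\chi_s$ drops out of the remainder, which is why
Theorem~\ref{th2} needs no assumption on the Ricci curvature.

\begin{thebibliography}{CLW}

\bibitem[BM]{BM} S.~Bando and T.~Mabuchi, \emph{Uniqueness of Einstein K\"ahler
metrics modulo connected group actions}, Algebraic Geometry, Sendai 1985,
Adv. Stud. Pure Math. 10 (1987), 11--40.

\bibitem[BB]{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic
sections and energy at equilibrium}, Invent. Math. 181 (2010), 337--394.

\bibitem[Che]{Che} X.~X.~Chen, \emph{On the lower bound of energy functional
$E_1$ (I): a stability theorem on the K\"ahler--Ricci flow}, J. Geom. Anal. 16
(2006), 23--38.

\bibitem[CLW]{CLW} X.~X.~Chen, H.~Li and B.~Wang, \emph{On the K\"ahler--Ricci
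flow with small initial $E_1$ energy (I)}, arXiv:math/0609694.

\bibitem[CT]{CT} X.~X.~Chen and G.~Tian, \emph{Ricci flow on K\"ahler--Einstein
surfaces}, Invent. Math. 147 (2002), 487--544.

\bibitem[Li]{Li} H.~Li, \emph{A new formula for the energy functionals $E_k$ and
its applications}, arXiv:math/0609724.

\bibitem[Mab]{Mab} T.~Mabuchi, \emph{K-energy maps integrating Futaki
invariants}, T\^ohoku Math. J. 38 (1986), 575--593.

\bibitem[Pal]{Pal} N.~Pali, \emph{A consequence of a lower bound of the
K-energy}, Int. Math. Res. Not. (2005); arXiv:math/0506149.

\bibitem[Rub]{Rub} Y.~A.~Rubinstein, \emph{On energy functionals,
K\"ahler--Einstein metrics, and the Moser--Trudinger--Onofri neighborhood},
arXiv:math/0612440.

\bibitem[SW]{SW} J.~Song and B.~Weinkove, \emph{Energy functionals and canonical
K\"ahler metrics}, arXiv:math/0505476.

\end{thebibliography}
\end{document}
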